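# Braidings of formal Poisson groups: classification, quantization, and a converse to the Gavarini–Halbout theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gavarini and Halbout proved that the formal Poisson group dual to a quasitriangular Lie bialgebra is braided and has a braided quantization. We replace quasitriangularity by a necessary and sufficient condition. For any finite-dimensional Lie bialgebra $\mathfrak g$, we classify the braidings of $F[[\mathfrak g^*]]$ by solutions of the classical Yang–Baxter equation in the holomorph $\mathfrak g\rtimes\operatorname{Der}\mathfrak g$. We show that every braided Poisson Hopf algebra has a braided quantization. We also classify the braidings of quantum formal groups, and show that each comes from an $R$-matrix of a possibly larger quantum group.

## 1. Introduction

Let $k$ be a field of characteristic zero and let $\sigma$ denote the flip. Following Reshetikhin [Re], a *braiding* of a bialgebra $H$ is an algebra automorphism $\mathcal R$ of $H\otimes H$ such that

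$$\mathcal R\Delta=\Delta^{\rm op},\qquad(\Delta\otimes1)\mathcal R=\mathcal R_{13}\mathcal R_{23}(\Delta\otimes1),\qquad(1\otimes\Delta)\mathcal R=\mathcal R_{13}\mathcal R_{12}(1\otimes\Delta).\tag{1}$$

If $H$ is a Poisson Hopf algebra, $\mathcal R$ must also preserve the bracket. For topological algebras, maps are continuous and tensor products are completed. We write QUEA for quantized universal enveloping algebra.

Let $H$ be a bialgebra over a commutative ring $K$ with an ideal $I$. When $K=k[[h]]$ we take $I=(h)$. Put $\pi=\mathrm{id}-\eta\varepsilon$ and $\delta_n=\pi^{\otimes n}\Delta^{(n)}$, with $\Delta^{(0)}=\varepsilon$. Drinfeld's subalgebra is

$$H'=\{a\in H:\ \delta_n(a)\in I^nH^{\otimes n}\text{ for all }n\}.$$

We write $x_i$ for $x$ placed in the $i$-th tensor factor, and

$$\operatorname{CYB}(r)=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}].$$

An *$r$-matrix* of a Lie bialgebra $(\mathfrak g,\delta)$ is an $r\in\mathfrak g\otimes\mathfrak g$ with $\operatorname{CYB}(r)=0$ and $\delta(x)=[x_1+x_2,r]$. The pair $(\mathfrak g,r)$ is then called quasitriangular.

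### Previous results

- Gavarini and Halbout [GH1, Theorems 2.1, 2.2] proved that for a quasitriangular QUEA $(U,R)$, the map $\operatorname{Ad}R$ restricts to a braiding of $U'$. Hence an $r$-matrix of $\mathfrak g$ gives a quantizable braiding $\mathcal R_r$ of $F[[\mathfrak g^*]]$.
- Enriquez and Halbout [EH] refined this to $h\log R\in U'\otimes U'$.
- Enriquez, Gavarini and Halbout [EGH], continuing [GH2], proved that $\mathcal R_r$ is the only braiding whose quadratic term is the one prescribed by $r$. In particular it equals the Weinstein–Xu braiding [WX].
- García and Gavarini [GG] studied the behaviour of twists and $R$-matrices under Drinfeld's functors.

These results start from an $r$-matrix or an $R$-matrix. Braidings of other origin are known for groups [LYZ] and have been studied, in dual form, for Hopf algebras [FS, Li]. I know of no earlier classification or quantization theorem for arbitrary braidings of Poisson groups.

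### New results

Let $\mathfrak g$ be a Lie bialgebra, free of finite rank over $k$ or $k[[h]]$. Its *holomorph* is the Lie algebra $\operatorname{Hol}\mathfrak g=\mathfrak g\rtimes\operatorname{Der}\mathfrak g$, with $[N,x]=N(x)$.

**Definition.** An *outer $r$-matrix* of $\mathfrak g$ is an element $r\in(\operatorname{Hol}\mathfrak g)^{\otimes2}$ of the form

$$r=A+B-C,\qquad A\in\operatorname{Der}\mathfrak g\otimes\mathfrak g,\quad B\in\mathfrak g\otimes\operatorname{Der}\mathfrak g,\quad C=(1\otimes\operatorname{ad})A=(\operatorname{ad}\otimes1)B,\tag{2}$$

such that $\operatorname{CYB}(r)=0$ and $\delta(x)=[x_1+x_2,r]$ for all $x\in\mathfrak g$.

An ideal $\mathfrak g$ of a quasitriangular Lie bialgebra $(\mathfrak l,r)$ is *stable* if $[x_1,r]$ and $[x_2,r]$ lie in $\mathfrak g\otimes\mathfrak g$ for all $x\in\mathfrak g$. A stable ideal is a Lie sub-bialgebra.

**Theorem A.** *Let $\mathfrak g$ be any finite-dimensional Lie bialgebra over $k$.*

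1. *The braidings $\mathcal R$ of $F[[\mathfrak g^*]]$ are in bijection with the outer $r$-matrices $r$ of $\mathfrak g$. The bijection is determined as follows: if $f\in F[[\mathfrak g^*]]^{\otimes2}$ has linear part $(x,y)\in\mathfrak g\oplus\mathfrak g$, then $f-\mathcal Rf$ has quadratic part $[x_1+y_2,r]$.*
2. *Every braiding of $F[[\mathfrak g^*]]$ is the restriction of the braiding $\mathcal R_r$ of $F[[\mathfrak l^*]]$, for a quasitriangular $(\mathfrak l,r)$ with $\mathfrak g\subset\mathfrak l\subset\operatorname{Hol}\mathfrak g$. Moreover, $F[[\mathfrak g^*]]$ is braided if and only if $\mathfrak g$ is a stable ideal of a finite-dimensional quasitriangular Lie bialgebra.*
3. *If $\mathfrak g$ has zero centre, then $r\mapsto\mathcal R_r$ is a bijection from the $r$-matrices of $\mathfrak g$ onto the set of all braidings of $F[[\mathfrak g^*]]$.*

The condition in (2) is strictly weaker than quasitriangularity. It does not even force $\mathfrak g$ to be coboundary (Example 1).

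**Theorem B.** *Let $(H,\mathcal R)$ be a braided Poisson Hopf algebra in a $\mathbb Q$-linear symmetric monoidal category. Then $H$ has a quantization $H_h$ with a braiding $\mathcal R_h\equiv\mathcal R\pmod h$. The construction is functorial and preserves the condition $(\sigma\mathcal R)^2=\mathrm{id}$.*

This covers formal Poisson groups of any dimension (linearly compact spaces), affine Poisson algebraic groups (vector spaces), and Poisson–Lie groups (nuclear Fréchet spaces).

**Theorem C.** *Let $H$ be a bialgebra over any commutative ring $K$ with an ideal $I$, or a topologically free bialgebra over $k[[h]]$. Every braiding $\mathcal R\equiv\mathrm{id}\pmod I$ maps $(H\otimes H)'$ onto itself.*

No $R$-matrix or antipode is needed, and there is no restriction on the characteristic. The congruence cannot be dropped (Example 3).

In the next theorem, $Q$ is the Etingof–Kazhdan functor. Every QUEA has the form $Q(\mathfrak a)$.

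**Theorem D.** *Let $U=Q(\mathfrak a)$ be a QUEA whose Lie algebra $\mathfrak g=\mathfrak a/h\mathfrak a$ is finite-dimensional.*

1. *Restriction is a bijection from the braidings of $U$ congruent to $\mathrm{id}$ modulo $h$ onto the set of all braidings of $U'$. Both sets are in bijection with the outer $r$-matrices of $\mathfrak a$ that are divisible by $h$.*
2. *Every braiding of $U'$ is the restriction of $\operatorname{Ad}R$ for a quasitriangular QUEA $(V,R)$ containing $U$ as a Hopf subalgebra.*
3. *If $\mathfrak g$ has zero centre, every braiding of $U'$ is the restriction of $\operatorname{Ad}R$ for a unique $R$-matrix $R$ of $U$ itself.*

## 2. Results used without proof

**(F1) Lie theory** [Dr1]. The functor $F\mapsto\mathfrak m/\mathfrak m^2$ is an equivalence from function algebras of finite-dimensional formal Poisson groups to finite-dimensional Lie bialgebras. The bracket is induced by the Poisson bracket and the cobracket by $\Delta-\Delta^{\rm op}$. It sends $F[[\mathfrak g^*]]$ to $\mathfrak g$.

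**(F2) Quantum duality** [Dr1, §7], [Ga]. Let $U$ be a QUEA with finite-dimensional Lie bialgebra $\mathfrak g$. Then $U'$ quantizes $F[[\mathfrak g^*]]$, and $(U^{\otimes n})'$ is the completed $n$-th tensor power of $U'$. If $J=\ker(\varepsilon|_{U'})$, then $U$ is the $h$-adic completion of $\sum_nh^{-n}J^n$.

**(F3) Universal quantization** (Pulmann–Ševera [PS]). Let $H$ be a Poisson Hopf algebra in a $\mathbb Q$-linear symmetric monoidal category. Universal power series in $h$, built from the structure maps of $H$, define a Hopf algebra $H_h$ on the same object. It reduces to $H$ modulo $h$, and $m_h-m_h^{\rm op}=h\{\,,\}+O(h^2)$. In particular, every morphism of Poisson Hopf algebras is also a morphism of their quantizations.

**(F4) The Etingof–Kazhdan equivalence** [EK2, Theorem 2.1], [EE]. There is an equivalence $Q$ from topologically free Lie bialgebras over $k[[h]]$ with $\delta\equiv0\pmod h$ to QUEAs. It satisfies $Q(\mathfrak a)/hQ(\mathfrak a)=U(\mathfrak a/h\mathfrak a)$, naturally in $\mathfrak a$.

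**(F5)** If $\mathfrak a$ has finite rank and has an $r$-matrix divisible by $h$, then $Q(\mathfrak a)$ is quasitriangular. For structures defined over $k$ this is [EK2, Theorem 1.6]. Over $k[[h]]$ it follows from the universal (propic) compatibility of $Q$ with doubles [EG]. Indeed, $\mathfrak a$ is a quotient of its double [EK2, Lemma 1.7], so $Q(\mathfrak a)$ is a quotient of a quantum double. We use (F5) only for Theorem D(2).

**(F6)** [Dr2, Proposition 2.2]. On $U(\mathfrak g)$ put $\bar\Delta u=\Delta u-u\otimes1-1\otimes u$. Then $\ker\bar\Delta=\mathfrak g$. Every symmetric $a\in U(\mathfrak g)^{\otimes2}$ satisfying the cocycle equation
$$(\Delta\otimes1)a+a\otimes1=(1\otimes\Delta)a+1\otimes a$$
lies in the image of $\bar\Delta$.

**(F7)** [EGH, Definition 0.1 and Theorem 0.2]. The braiding $\mathcal R_r$ is obtained from an $R$-matrix $R\equiv1+hr\pmod{h^2}$. If $f$ has linear part $(x,y)$, then $f-\mathcal R_rf$ has quadratic part $[x_1+y_2,r]$.

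## 3. Braidings as diagrams of Hopf algebras

Put $\beta=\sigma\mathcal R$. The axioms (1) become

$$\beta\Delta=\Delta,\qquad(1\otimes\Delta)\beta=\beta_{12}\beta_{23}(\Delta\otimes1),\qquad(\Delta\otimes1)\beta=\beta_{23}\beta_{12}(1\otimes\Delta).\tag{3}$$

If $\beta$ satisfies (3), so does $\beta^{-1}$.

**Lemma 1.** *Every braiding satisfies $(\varepsilon\otimes1)\mathcal R=\varepsilon\otimes1$ and $(1\otimes\varepsilon)\mathcal R=1\otimes\varepsilon$.*

*Proof.* Let $\psi=(\varepsilon\otimes1)\mathcal R$. Applying $1\otimes\varepsilon\otimes1$ to the second identity of (1) gives $\mathcal R=\mathcal R(1\otimes\psi)(\Delta\otimes1)$. Cancel $\mathcal R$ and apply $\varepsilon\otimes1$ to get $\psi=\varepsilon\otimes1$. The other formula follows in the same way from the third identity. ∎

Let $H$ be a Hopf algebra in a symmetric monoidal category. A *square* of $H$ is a Hopf algebra $D$ with Hopf morphisms $p_1,p_2:D\to H$ and $d:H\to D$ such that $p_1d=p_2d=\mathrm{id}$ and the maps

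$$\varphi_{12}=(p_1\otimes p_2)\Delta_D,\qquad\varphi_{21}=(p_2\otimes p_1)\Delta_D$$

are invertible. If $H$ is Poisson, we require $D$ and the three morphisms to be Poisson.

The next proposition is the dual of the description of braiding operators by matched pairs [LYZ, FS, Li]. For $\mathcal R=\operatorname{Ad}R$ it gives the twisted square of [RS]. We include a proof that also covers the Poisson case.

**Proposition 2.** *The formula $\beta=\varphi_{21}\varphi_{12}^{-1}$ gives a bijection from isomorphism classes of squares of $H$ to braidings of $H$. A morphism of (Poisson) Hopf algebras intertwines two braidings if and only if it extends to a morphism of their squares.*

*Proof.* Take a square. For a word $w=w_1\cdots w_n$ in the letters $1,2$, put
$$\varphi_w=(p_{w_1}\otimes\cdots\otimes p_{w_n})\Delta_D^{(n)}.$$
These are (Poisson) algebra morphisms, so $\beta$ is a (Poisson) algebra automorphism. Applying $\Delta$ to a factor of $\varphi_w$ doubles the corresponding letter. Applying $\beta$ to adjacent factors labelled $12$ changes them to $21$. Hence

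$$(1\otimes\Delta)\beta\varphi_{12}=\varphi_{211}=\beta_{12}\beta_{23}(\Delta\otimes1)\varphi_{12},$$
$$(\Delta\otimes1)\beta\varphi_{12}=\varphi_{221}=\beta_{23}\beta_{12}(1\otimes\Delta)\varphi_{12}.$$

Also $\beta\Delta=\beta\varphi_{12}d=\varphi_{21}d=\Delta$. This proves (3).

Moreover, $(\varphi_{12}\otimes\varphi_{12})\Delta_D=\varphi_{1212}=\beta_{23}(\Delta\otimes\Delta)\varphi_{12}$. So $\varphi_{12}$ identifies the square with

$$D=H\otimes H,\quad\Delta_D=\beta_{23}(\Delta\otimes\Delta),\quad p_1=1\otimes\varepsilon,\quad p_2=\varepsilon\otimes1,\quad d=\Delta.\tag{4}$$

Thus $\beta$ determines the square up to isomorphism.

Conversely, given a braiding, define $D$ by (4), with the tensor product (Poisson) algebra structure. By (3), the two iterates of $\Delta_D$ are

$$\beta_{23}\beta_{45}\beta_{34}(\Delta^{(3)}\otimes\Delta^{(3)})\quad\text{and}\quad\beta_{45}\beta_{23}\beta_{34}(\Delta^{(3)}\otimes\Delta^{(3)}),$$

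and these are equal. Lemma 1 gives $(\varepsilon\otimes1)\beta=1\otimes\varepsilon$ and $(1\otimes\varepsilon)\beta=\varepsilon\otimes1$. It follows that $\varepsilon\otimes\varepsilon$ is a counit, that $p_1,p_2$ are bialgebra morphisms, and that $\varphi_{12}=\mathrm{id}$ and $\varphi_{21}=\beta$. The identity $\beta\Delta=\Delta$ shows that $d$ is a bialgebra morphism.

Let $j_1,j_2:H\to D$ be the inclusions of the factors. Then $\mathrm{id}_D$ is the convolution product $(j_1p_1)*(j_2p_2)$, and $j_ip_i$ has convolution inverse $j_iSp_i$. So $D$ has an antipode.

Finally, a morphism of squares intertwines the maps $\varphi_w$, hence the braidings. If $f$ intertwines the braidings, then $f\otimes f$ is a morphism of the squares (4). ∎

### Proof of Theorem B

Let $(D,p_1,p_2,d)$ be the Poisson square (4). By (F3), the same maps $p_1,p_2,d$ are Hopf morphisms between $D_h$ and $H_h$. The algebra morphisms $\varphi_{12,h}$ and $\varphi_{21,h}$ have constant terms $\mathrm{id}$ and $\beta$, so they are invertible. Thus $D_h$ is a square of $H_h$. By Proposition 2,

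$$\mathcal R_h=\sigma\,\varphi_{21,h}\,\varphi_{12,h}^{-1}$$

is a braiding, and it reduces to $\mathcal R$. Functoriality follows from Proposition 2 and (F3).

Exchanging $p_1$ and $p_2$ replaces $\beta$ by $\beta^{-1}$. So $\beta^2=\mathrm{id}$ if and only if the squares $(D,p_1,p_2,d)$ and $(D,p_2,p_1,d)$ are isomorphic. By (F3), such an isomorphism survives quantization. ∎

## 4. The holomorph

In this section $\mathfrak g$ is a Lie bialgebra, free of finite rank over $k$ or $k[[h]]$, with centre $Z$. The base ring is a principal ideal domain. So $\operatorname{Der}\mathfrak g$ is free, and kernels of maps between free modules of finite rank are direct summands.

A *Lie square* of $\mathfrak g$ is a Lie bialgebra structure $\gamma$ on the Lie algebra $\mathfrak g\oplus\mathfrak g$ for which the projections $p_1,p_2$ and the diagonal are Lie bialgebra morphisms. It is determined by its *symbol*

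$$c=(p_1\otimes p_2)\gamma:\ \mathfrak g\oplus\mathfrak g\to\mathfrak g\otimes\mathfrak g,$$

because its other three components are $\delta p_1$, $\delta p_2$ and $-\sigma c$. The symbol is a 1-cocycle for the action $(x,y)\cdot w=[x_1+y_2,w]$, and $c(x,x)=\delta(x)$.

**Lemma 3.** *Let $\mathfrak g$ be an ideal and a module direct summand of a Lie algebra $L$, free of finite rank. Let $r\in L\otimes L$. Suppose that $c(x,y)=[x_1+y_2,r]$ lies in $\mathfrak g\otimes\mathfrak g$ for all $x,y\in\mathfrak g$, and that $c(x,x)=\delta(x)$. Then $c$ is the symbol of a Lie square if and only if*

$$[x_i,\operatorname{CYB}(r)]=0\qquad\text{for all }x\in\mathfrak g\text{ and }i=1,2,3.$$

*Proof.* Let $\gamma$ be the antisymmetric map with components

$$(p_i\otimes p_j)\gamma(z)=[(p_iz)_1+(p_jz)_2,\,r]\qquad(i\le j).$$

It is a 1-cocycle and is compatible with the projections and the diagonal. So it is a Lie square exactly when the co-Jacobiator

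$$\operatorname{Jac}=(\gamma\otimes1)\gamma-(1\otimes\gamma)\gamma-\sigma_{23}(\gamma\otimes1)\gamma$$

vanishes. Since $\operatorname{Jac}(z)$ is totally antisymmetric, it suffices to consider its images under $p_i\otimes p_j\otimes p_l$ with $i\le j\le l$.

Put $w=(p_iz)_1+(p_jz)_2+(p_lz)_3$ and $s_{ab}=[w,r_{ab}]$. Then $s_{12},s_{13},s_{23}$ are the $(i,j)$, $(i,l)$, $(j,l)$ components of $\gamma(z)$, placed in the indicated factors. Taking the three terms of $\operatorname{Jac}$ in order gives

$$(p_i\otimes p_j\otimes p_l)\operatorname{Jac}(z)=[s_{13}+s_{23},r_{12}]-[s_{12}+s_{13},r_{23}]-[s_{12}-s_{23},r_{13}].$$

By the Leibniz rule, the right side is $-[w,\operatorname{CYB}(r)]$. The elements $w$ that occur are $x_1+x_2+y_3$ and $x_1+y_2+y_3$ with $x,y\in\mathfrak g$. They span the same module as the elements $x_1,x_2,x_3$. ∎

The key point is that in the holomorph this centrality condition forces the Yang–Baxter equation itself.

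**Proposition 4.** *The formula $c(x,y)=[x_1+y_2,r]$ gives a bijection between outer $r$-matrices of $\mathfrak g$ and Lie squares of $\mathfrak g$.*

*Proof.* Define a linear map of $\operatorname{Hol}\mathfrak g$ by

$$\theta(x+N)=-x+(\operatorname{ad}x+N)\qquad(x\in\mathfrak g,\ N\in\operatorname{Der}\mathfrak g).$$

We have $[\theta x,\theta y]=\operatorname{ad}[x,y]-[x,y]=\theta[x,y]$ and $[N,\theta x]=\theta(Nx)$. So $\theta$ is an involutive automorphism. The centralizer of $\mathfrak g$ in $\operatorname{Hol}\mathfrak g$ is $\theta(\mathfrak g)$, and $\theta$ acts on $Z$ by $-1$.

*Step 1: cocycles correspond to tensors of the form (2).* Let $c:\mathfrak g\oplus\mathfrak g\to\mathfrak g\otimes\mathfrak g$ be linear. The cocycle condition on $\mathfrak g\oplus0$ says that $x\mapsto(1\otimes\xi)c(x,0)$ is a derivation for each $\xi\in\mathfrak g^*$. Equivalently, $c(x,0)=[x_1,A]$ for a unique $A\in\operatorname{Der}\mathfrak g\otimes\mathfrak g$. Likewise, the condition on $0\oplus\mathfrak g$ says that $c(0,y)=[y_2,B]$ for a unique $B\in\mathfrak g\otimes\operatorname{Der}\mathfrak g$.

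The remaining condition is $[x_1,[y_2,B]]=[y_2,[x_1,A]]$ for all $x,y$. It says that $(\operatorname{ad}\otimes1)B=(1\otimes\operatorname{ad})A$. Call this element $C$ and put $r=A+B-C$.

The element $B-C=-(\theta\otimes1)B$ commutes with $x_1$, and $A-C=-(1\otimes\theta)A$ commutes with $y_2$. Hence $c(x,y)=[x_1+y_2,r]$. We have obtained a linear bijection between 1-cocycles and tensors of the form (2).

*Step 2: the Yang–Baxter equation.* If $r$ is an outer $r$-matrix, then $c$ is the symbol of a Lie square by Lemma 3.

Conversely, let $c$ be the symbol of a Lie square and put $\Omega=\operatorname{CYB}(r)$. By Lemma 3, $\Omega\in\theta(\mathfrak g)^{\otimes3}$. On the other hand,

$$(\theta\otimes\theta)r=(C-A)+(C-B)-C=-r.$$

Since $\operatorname{CYB}$ is quadratic, $\theta^{\otimes3}\Omega=\Omega$. Therefore $\Omega\in\mathfrak g^{\otimes3}$. As $\Omega$ commutes with every $x_i$, it lies in $Z^{\otimes3}$. There $\theta^{\otimes3}$ acts by $-1$, so $\Omega=-\Omega$ and $\Omega=0$. ∎

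**Proposition 5.**

1. *If $r$ is an outer $r$-matrix of $\mathfrak g$, there is a subalgebra $\mathfrak l\subset\operatorname{Hol}\mathfrak g$, which is a module direct summand, such that $(\mathfrak l,r)$ is quasitriangular and $\mathfrak g$ is a stable ideal of it.*
2. *Let $(\mathfrak l,r)$ be quasitriangular. Its Lie square with symbol $[x_1+y_2,r]$ has an $r$-matrix depending linearly on $r$. For a stable ideal $\mathfrak g$, this Lie square restricts to a Lie square of $\mathfrak g$.*

*Proof.* For any $r$, with $t=r+\sigma r$, direct expansion gives

$$(1+\sigma_{23})\operatorname{CYB}(r)=[r_{12}+r_{13},t_{23}],\qquad(1+\sigma_{12})\operatorname{CYB}(r)=[t_{12},r_{13}+r_{23}].\tag{5}$$

(1) Let $\mathfrak l=\{u\in\operatorname{Hol}\mathfrak g:[u_1+u_2,t]=0\}$. This is a subalgebra and a direct summand. It contains $\mathfrak g$ because $\delta$ is antisymmetric. By (5), $r$ lies in both $\operatorname{Hol}\mathfrak g\otimes\mathfrak l$ and $\mathfrak l\otimes\operatorname{Hol}\mathfrak g$, hence in $\mathfrak l\otimes\mathfrak l$. Since $t$ is $\mathfrak l$-invariant and $\operatorname{CYB}(r)=0$, the pair $(\mathfrak l,r)$ is quasitriangular. Stability of $\mathfrak g$ follows from Step 1 above.

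(2) Let $\rho\in(\mathfrak l\oplus\mathfrak l)^{\otimes2}$ have components $(p_i\otimes p_j)\rho=r$ for $i\le j$ and $(p_2\otimes p_1)\rho=-\sigma r$. Its coboundary is the cobracket of the Lie square.

The tensor $\rho+\sigma\rho$ is the sum of two copies of $t$, one in each summand, so it is invariant. By (5), $\operatorname{CYB}(\rho)$ is totally antisymmetric. Its components with $i\le j\le l$ equal $\operatorname{CYB}(r)=0$. Hence $\operatorname{CYB}(\rho)=0$. The last assertion follows from the definition of stability. ∎

### Proof of Theorem A

(1) Let $F=F[[\mathfrak g^*]]$. A square $D$ of $F$ is isomorphic to $F\otimes F$ as an algebra, so it is the function algebra of a formal Poisson group. By (F1), the diagram $(D,p_1,p_2,d)$ is equivalent to its cotangent diagram $(\mathfrak e,p_1,p_2,d)$ of Lie bialgebras.

For any such diagram, $\varphi_{12}$ and $\varphi_{21}$ are invertible exactly when their linear parts are, that is, when $(p_1,p_2):\mathfrak e\to\mathfrak g\oplus\mathfrak g$ is bijective. So isomorphism classes of squares of $F$ correspond to Lie squares of $\mathfrak g$. Propositions 2 and 4 now give the bijection.

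In the model (4) we have $(p_1\otimes p_2)(\Delta_D-\Delta_D^{\rm op})=\mathrm{id}-\mathcal R$. Hence the symbol is the quadratic part of $\mathrm{id}-\mathcal R$, as stated.

(2) Given a braiding, take its outer $r$-matrix $r$ and the algebra $\mathfrak l$ of Proposition 5(1). By (F7) and part (1), the Lie square of $(\mathfrak l,r)$ corresponds to $\mathcal R_r$. The inclusion $\mathfrak g\subset\mathfrak l$ extends to a morphism of Lie squares. By (F1) and Proposition 2, the inclusion $F[[\mathfrak g^*]]\subset F[[\mathfrak l^*]]$ intertwines the braidings.

Conversely, a stable ideal has a Lie square by Proposition 5(2), and therefore a braiding.

(3) The Künneth formula gives

$$H^0(\mathfrak g\oplus\mathfrak g,\mathfrak g\otimes\mathfrak g)=Z\otimes Z,\qquad H^1(\mathfrak g\oplus\mathfrak g,\mathfrak g\otimes\mathfrak g)=\big(H^1(\mathfrak g,\mathfrak g)\otimes Z\big)\oplus\big(Z\otimes H^1(\mathfrak g,\mathfrak g)\big).\tag{6}$$

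If $Z=0$, both vanish. So the symbol of a braiding is $[x_1+y_2,r]$ for a unique $r\in\mathfrak g\otimes\mathfrak g$. Lemma 3 with $L=\mathfrak g$ gives $\operatorname{CYB}(r)\in Z^{\otimes3}=0$. Thus $r$ is an $r$-matrix. The braiding has the same symbol as $\mathcal R_r$, so the two are equal. ∎

## 5. Proof of Theorem C

For $\Sigma\subset\{1,\dots,n\}$, let $j_\Sigma:H^{\otimes|\Sigma|}\to H^{\otimes n}$ insert $1$ in the positions outside $\Sigma$. Put

$$M_n=\sum_\Sigma j_\Sigma\big(I^{|\Sigma|}H^{\otimes|\Sigma|}\big).$$

**Lemma 6.** *For $a\in H\otimes H$ the following are equivalent:*

1. *$a\in(H\otimes H)'$;*
2. *$(\delta_p\otimes\delta_q)a\in I^{p+q}H^{\otimes(p+q)}$ for all $p,q\ge0$;*
3. *$(\Delta^{(p)}\otimes\Delta^{(q)})a\in M_{p+q}$ for all $p,q\ge0$.*

*Proof.* Write $e=\eta\varepsilon$. Applying $(1\otimes\varepsilon)^{\otimes p}\otimes(\varepsilon\otimes1)^{\otimes q}$ to $\delta_{p+q}^{H\otimes H}(a)$ gives $(\delta_p\otimes\delta_q)a$. So (1) implies (2).

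Next, $\pi_{H\otimes H}=\pi\otimes\pi+\pi\otimes e+e\otimes\pi$. Expanding, $\delta_n^{H\otimes H}(a)$ is a sum of terms $(\delta_p\otimes\delta_q)a$ with $p+q\ge n$, with factors permuted and units inserted. So (2) implies (1).

Expanding $\mathrm{id}=\pi+e$ in each factor shows that (2) implies (3). Finally, $\pi^{\otimes n}$ kills the image of $j_\Sigma$ unless $|\Sigma|=n$. So (3) implies (2). ∎

Each $\mathcal R_{ij}$ preserves $M_n$. Indeed, if $i,j\notin\Sigma$, it fixes the summand indexed by $\Sigma$. Otherwise $\Sigma'=\Sigma\cup\{i,j\}$ has at most $|\Sigma|+1$ elements, and $\mathcal R_{ij}-\mathrm{id}$ maps that summand into

$$j_{\Sigma'}\big(I^{|\Sigma|+1}H^{\otimes|\Sigma'|}\big)\subset M_n.$$

Iterating (1) gives

$$(\Delta^{(p)}\otimes\Delta^{(q)})\mathcal R=P\,(\Delta^{(p)}\otimes\Delta^{(q)}),$$

where $P$ is a product of operators $\mathcal R_{ij}$. If $p=0$ or $q=0$, this holds with $P=\mathrm{id}$ by Lemma 1. Hence $\mathcal R$ preserves condition (3) of Lemma 6.

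The same argument applies to the braiding $\sigma\mathcal R^{-1}\sigma$, and $\sigma$ preserves $(H\otimes H)'$. So $\mathcal R^{-1}$ preserves $(H\otimes H)'$ too. ∎

## 6. Proof of Theorem D

### Part (1)

By Theorem C and (F2), a braiding of $U$ congruent to $\mathrm{id}$ restricts to a braiding of $U'$.

Conversely, let $\mathcal S$ be a braiding of $U'$, and let $J$ be the augmentation ideal of $(U\otimes U)'$. By Lemma 1, $\mathcal S(J)=J$. By (F2), $\mathcal S$ extends uniquely to an algebra automorphism $\mathcal R$ of $U\otimes U$. The identities (1) hold for $\mathcal R$, because each compares two algebra morphisms that agree on Drinfeld's subalgebra.

For $a\in J$, the element $\mathcal Sa-a$ is killed by $\varepsilon\otimes1$ and by $1\otimes\varepsilon$. It is therefore fixed by $\delta_1\otimes\delta_1$, and lies in $h^2U^{\otimes2}$ by Lemma 6. So $\mathcal R$ fixes $h^{-1}a$ modulo $h$. These elements generate $U\otimes U$ topologically, so $\mathcal R\equiv\mathrm{id}\pmod h$. This proves the first bijection.

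If $\mathcal R\equiv\mathrm{id}$, the square (4) reduces modulo $h$ to the Hopf algebra $U(\mathfrak g\oplus\mathfrak g)$, so it is a QUEA. Conversely, a square that is a QUEA is cocommutative modulo $h$, so its braiding is congruent to $\mathrm{id}$.

By (F4), such squares come from diagrams $(\mathfrak e,p_1,p_2,d)$ of Lie bialgebras over $k[[h]]$. Modulo $h$, the map $\varphi_{12}$ is the map $U(\mathfrak e/h\mathfrak e)\to U(\mathfrak g\oplus\mathfrak g)$ induced by $(p_1,p_2)$, and $\varphi_{21}\equiv\sigma\varphi_{12}$. So both are invertible exactly when $(p_1,p_2):\mathfrak e\to\mathfrak a\oplus\mathfrak a$ is.

Thus the braidings correspond to Lie squares of $\mathfrak a$ with cobracket divisible by $h$. The correspondence $c\leftrightarrow r$ in Proposition 4 is linear, so these correspond to outer $r$-matrices divisible by $h$.

### Part (2)

Let $r$ be the outer $r$-matrix of the braiding, and take $\mathfrak l\supset\mathfrak a$ as in Proposition 5(1). Since $\mathfrak l$ is a direct summand, $r\in h\,\mathfrak l\otimes\mathfrak l$. Put $V=Q(\mathfrak l)$. The map $U\to V$ is injective modulo $h$, hence injective.

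Let $E$ be the image under $Q$ of the Lie square of $\mathfrak l$. It is a square of $V$, and $U\to V$ extends to a morphism of squares. So the braiding of $V$ defined by $E$ restricts to the given one.

By Proposition 5(2) and (F5), $E$ has an $R$-matrix $R_E$. Put $R=(p_1\otimes p_2)R_E$. Then

$$\sigma\varphi_{21}=(p_1\otimes p_2)\Delta_E^{\rm op}=\operatorname{Ad}(R)\,\varphi_{12}.$$

So the braiding of $V$ is $\operatorname{Ad}R$, and in particular $\operatorname{Ad}(R)\Delta=\Delta^{\rm op}$. Since $p_1,p_2$ are Hopf morphisms, $R$ inherits from $R_E$ the identities

$$(\Delta\otimes1)R=R_{13}R_{23},\qquad(1\otimes\Delta)R=R_{13}R_{12}.\tag{7}$$

Thus $(V,R)$ is quasitriangular.

### Part (3)

We use a co-Hochschild induction in the style of [Dr2] and [EGH]. Extend the braiding to a braiding $\mathcal R\equiv\mathrm{id}$ of $U$, and write $U_0=U(\mathfrak g)$.

Suppose $R\in1+hU^{\otimes2}$ satisfies (7) and $\operatorname{Ad}R=\mathcal R$ modulo $h^n$. For $n=1$ we can take $R=1$. We shall correct $R$ by a multiple of $h^n$ so that these equations hold modulo $h^{n+1}$. Modulo $h^{n+1}$, write

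$$(\Delta\otimes1)R-R_{13}R_{23}\equiv h^na,\qquad(1\otimes\Delta)R-R_{13}R_{12}\equiv h^nb,\qquad\mathcal R-\operatorname{Ad}R\equiv h^nT.$$

Here $a,b\in U_0^{\otimes3}$, and $T$ is a derivation of $U_0^{\otimes2}$.

Coassociativity shows that $a$ satisfies the cocycle equation of (F6) in its first two factors, and $b$ in its last two. Computing $(\Delta\otimes\Delta)R$ in two ways gives

$$(1\otimes1\otimes\bar\Delta)a=(\bar\Delta\otimes1\otimes1)b.\tag{8}$$

The terms of order $h^n$ in the last two identities of (1), evaluated on $z=x_1+y_2$ with $x,y\in\mathfrak g$, give

$$[a,x_1+x_2+y_3]=-(\bar\Delta\otimes1)T(z),\qquad[b,x_1+y_2+y_3]=-(1\otimes\bar\Delta)T(z).\tag{9}$$

These relations hold for every $R$ satisfying the inductive hypothesis, so they remain valid after each correction below.

*Removing $a$.* Let $a^-=a-\sigma_{12}a$. The right side of (8) is symmetric in its first two factors, so $a^-\in U_0\otimes U_0\otimes\mathfrak g$. Antisymmetrizing the first identity of (9) with $x=0$ gives $[a^-,y_3]=0$. The centre of $\mathfrak g$ is zero, so $a^-=0$. By (F6), $a=(\bar\Delta\otimes1)u$ for some $u\in U_0^{\otimes2}$. Subtract from $R$ a lift of $h^nu$. Now $a=0$.

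*Removing $b$.* By (8), $b\in\mathfrak g\otimes U_0\otimes U_0$. By the second identity of (9), $b-\sigma_{23}b$ commutes with every $x_1$, so it vanishes. Thus $b=(1\otimes\bar\Delta)v$ with $v\in\mathfrak g\otimes U_0$. Subtracting a lift of $h^nv$ makes $b=0$ and keeps $a=0$.

*Removing $T$.* Now (9) gives $T(\mathfrak g\oplus\mathfrak g)\subset\mathfrak g\otimes\mathfrak g$. This restriction of $T$ is a 1-cocycle. By (6), $T=\operatorname{ad}s$ for some $s\in\mathfrak g\otimes\mathfrak g$. Adding a lift of $h^ns$ makes $T=0$ and keeps $a=b=0$.

The corrections converge to an $R$ satisfying (7) and $\operatorname{Ad}R=\mathcal R$. Since $\mathcal R\Delta=\Delta^{\rm op}$, it is an $R$-matrix.

For uniqueness, note that the units of $U_0^{\otimes2}$ are scalars. So (7) forces every $R$-matrix to be $1$ modulo $h$. Suppose two $R$-matrices with the same adjoint action differ by $h^nu$ modulo $h^{n+1}$. Then $u\in\mathfrak g\otimes\mathfrak g$ by (7), and $u$ commutes with $\mathfrak g\oplus\mathfrak g$. By (6), $u=0$. ∎

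## 7. Examples

We write $x\wedge y=x\otimes y-y\otimes x$.

**Example 1: a braided Poisson group whose dual is not coboundary.** Let $\mathfrak l$ have basis $N,x,y,z$, with $z$ central and
$$[x,y]=z,\qquad[N,x]=x,\qquad[N,y]=-y.$$
The element $r=N\wedge z$ satisfies $\operatorname{CYB}(r)=0$. The Heisenberg algebra $\mathfrak g=\langle x,y,z\rangle$ is a stable ideal, with
$$\delta(x)=-x\wedge z,\qquad\delta(y)=y\wedge z,\qquad\delta(z)=0.$$
By Theorems A and B, $F[[\mathfrak g^*]]$ is braided and has a braided quantization.

Suppose $\delta$ were the coboundary of $s\in\mathfrak g\otimes\mathfrak g$, and let $\lambda$ be the coefficient of $x\otimes y$ in $s$. The coefficient of $x\otimes z$ in $\delta(x)$ gives $\lambda=-1$. The coefficient of $z\otimes y$ in $\delta(y)$ gives $\lambda=1$. So $\mathfrak g$ is not coboundary. In particular, the hypothesis on the centre cannot be removed from Theorems A(3) and D(3).

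**Example 2: a Poisson group with no braiding.** Let $\mathfrak g=\langle a,b\rangle$, with $[a,b]=b$, $\delta(a)=0$ and $\delta(b)=a\wedge b$. For any $s\in\mathfrak g\otimes\mathfrak g$, the coefficients of $a\otimes b$ and $b\otimes a$ in $[b_1+b_2,s]$ are equal. So $\mathfrak g$ is not coboundary. Its centre is zero, so $F[[\mathfrak g^*]]$ has no braiding by Theorem A(3).

**Example 3: the congruence in Theorem C is needed.** Grade Sweedler's four-dimensional Hopf algebra by giving its grouplike generator degree $0$ and its nilpotent generator degree $1$. Its Drinfeld double $W$ is then a $\mathbb Z$-graded Hopf algebra. The canonical $R$-matrix is $R=R_0+R_1$, with $R_i\in W_i\otimes W_{-i}$ and $R_1\ne0$.

Adjoin a primitive element $N$ with $[N,w]=\deg(w)\,w$, and put $H=(W\rtimes k[N])[[h]]$. Since $R$ commutes with $\Delta N$, the pair $(H,R)$ is quasitriangular. We have $hN\in H'$, but

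$$(\delta_1\otimes\delta_1)\operatorname{Ad}(R)(hN\otimes1)=-hR_1R^{-1}\notin h^2H^{\otimes2}.$$

By Lemma 6, $\operatorname{Ad}R$ does not preserve $(H\otimes H)'$. So Theorem 2.1 in the arXiv version of [GH1] needs the hypothesis $R\equiv1\pmod h$ that its proof uses. That hypothesis is automatic for QUEAs.
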